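\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\sA}{\mathbb A}
\newcommand{\sB}{\mathbb B}
\newcommand{\sG}{\mathbb G}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Ms}{\mathbb M^{n\times n}_{\rm sym}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}
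\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{im}

\begin{document}
\begin{center}
{\Large Piecewise rank-one approximation\\[1mm] under linear differential constraints}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.88\textwidth}
{\small \textbf{Abstract.}
Babadjian and Iurlano conjectured that every $\A$-free measure is a strict limit of singular $\A$-free measures, when the mass is computed with the convex envelope of the Euclidean norm restricted to the wave cone. We show that this is false in general and true for all homogeneous operators of constant rank. We also determine all homogeneous operators for which the approximation can be carried out on hyperplanes without changing the boundary values. We then consider approximants with finitely many pieces. Splines of degree $k-1$ and class $C^{k-2}$ are shown to be dense in energy in $BV^k$ for every $k$, and the known theorems in $BV$ and $BD$ are extended to all first order operators. Among operators of complex constant rank, we characterize those for which polyhedral measures are dense in energy on convex sets. For divergence-free symmetric matrix fields, polyhedral density holds on every Lipschitz domain, in every dimension.}
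\end{minipage}
\end{center}

\section{Introduction}

Many variational models with linear growth are posed over measures subject to a linear differential constraint, such as gradients in image processing, strains in plasticity and stresses in optimal design. It is natural to ask whether such a measure can be approximated, with convergence of the mass, by measures which obey the same constraint and are carried by hypersurfaces. The answer depends on the norm used to compute the mass. Babadjian and Iurlano \cite{BI} proved that piecewise constant maps are dense in energy in $BV(\Om;\R^m)$ for the Schatten-$1$ norm, and that piecewise rigid maps are dense in energy in $BD(\Om)$ for a symmetric variant of that norm. For Hessians, the density of continuous piecewise affine functions is due to Ambrosio, Aziznejad, Brena and Unser \cite{AABU} in the plane, and to Ambrosio, Brena and Conti \cite{ABC} in any dimension.

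A general form of these results is conjectured in \cite[Section 5]{BI}. Let $\A$ be a linear differential operator with wave cone $\Lambda_\A$, and set $|\cdot|_\A:=(|\cdot|+I_{\Lambda_\A})^{**}$. The conjecture says that for every $\A$-free measure $\mu$ on a bounded Lipschitz domain $\Om$ there are $\A$-free measures $\mu_j$ with
\begin{equation}\label{eq:conj}
\mu_j\wto\mu,\qquad |\mu_j|_\A(\Om)\to|\mu|_\A(\Om),\qquad \mu_j\perp\LL^n,\qquad \frac{d\mu_j}{d|\mu_j|}\in\Lambda_\A .
\end{equation}
(The weak* convergence is not displayed in \cite{BI}. We include it because it is part of the theorems being generalized.) The divergence on symmetric $3\times3$ matrices is singled out there as an open case.

\medskip

Our first aim is to decide this conjecture. It is false, even for first order operators for which $|\cdot|_\A$ is a norm (Example \ref{ex:counter}). It is true, on any bounded open set and for measures of finite $|\cdot|_\A$-mass, for all homogeneous operators of constant rank (Theorem \ref{thm:sing}). The actual hypothesis is weaker: $\Lambda_\A$ should be the closure of the union of the kernels of the symbol at the frequencies of maximal rank. Our approximants have the same boundary values as $\mu$, and their new part is carried by countably many hyperplanes. In this form the hypothesis is also necessary (Proposition \ref{prop:converse}).

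\medskip

Our second aim is to obtain approximants with \emph{finitely many} pieces, as in \cite{BI,AABU,ABC}. Theorem \ref{thm:spline} shows that, for every $k$ and $n$, piecewise polynomials of degree $k-1$ and class $C^{k-2}$ are dense in energy among maps whose $k$-th derivative is a measure, the relevant norm being the nuclear norm of symmetric tensors. The cases $k=1$ and $k=2$ give back the $BV$ theorem of \cite{BI} and the density in energy of \cite{ABC}. The same theorem covers every homogeneous first order operator, hence the $BD$ theorem of \cite{BI}. It does not hold for all operators of higher order, as the trace-free Hessian shows (Example \ref{ex:tracefree}).

For $\A$-free measures on convex sets, with $\A$ of constant rank over $\C$, Theorem \ref{thm:poly} gives an algebraic condition which is necessary and sufficient for the density in energy of polyhedral measures. For divergence-free symmetric matrix fields we prove polyhedral density on every Lipschitz domain and in every dimension (Theorem \ref{thm:div}).

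\medskip

Several earlier works are close to the first part. Under the constant rank condition, concentrating sequences of $\A$-free functions with prescribed directions are provided by Arroyo-Rabasa's characterization of $\A$-free Young measures \cite{AR}, together with \cite{KK}. For first order operators such concentrations are described by the recent solution of the vanishing mass conjecture by Gennaioli and Rindler \cite{GR}. For the row-wise divergence, Arroyo-Rabasa, Nobili and Violo \cite{ANV} realize them on supports of small volume. The sequences in these results are absolutely continuous. Singular measures that compensate a given integrable field appear in Alberti's Lusin type theorem \cite{Alb} and in its extensions to certain operators of first and second order \cite{AR2,DG}, where the issue is not the sharp value of the mass. For divergence-free matrix fields without symmetry, approximation by measures on lines is used in the theory of dislocations, see \cite{FG}.

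The proof of Theorem \ref{thm:sing} is short. It combines the laminates of \cite{BI} with the potential of Rai\c{t}\u{a} \cite{Rai} and with an iteration on the error, as in \cite{Alb}. With finitely many pieces no such iteration is available, and the difficulty is to glue different laminates while keeping the degree $k-1$ and the smoothness $C^{k-2}$. For $k=2$ this is done in \cite{ABC} with adapted Delaunay triangulations. We construct instead a partition of unity made of linear operators acting on splines (Lemma \ref{lem:pu}). It relies on the classical construction of cone splines by repeated integration, see \cite{dB}.

\section{Notation}

Throughout, $U$, $V$, $W$ are finite dimensional Euclidean spaces, and $\Om\subset\R^n$, $n\ge2$, is a nonempty bounded open set.

\subsection{Cones and norms}

A \emph{cone} is a nonempty closed set $\Lambda\subset V$ with $t\Lambda\subset\Lambda$ for all $t\in\R$. Let $I_\Lambda$ be $0$ on $\Lambda$ and $+\infty$ elsewhere. The function $|\cdot|_\Lambda:=(|\cdot|+I_\Lambda)^{**}$ is the gauge of the convex hull of the compact set $\{z\in\Lambda:|z|\le1\}$. It is therefore a norm on $\spn\Lambda$, it equals $+\infty$ elsewhere, and
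\[
|z|_\Lambda=\min\Big\{\sum_i|z_i|:\ z=\sum_iz_i,\ z_i\in\Lambda\Big\}\qquad\text{for }z\in\spn\Lambda,
\]
the sums being finite. Since the Euclidean norm is strictly convex,
\begin{equation}\label{eq:eq}
|z|\le|z|_\Lambda,\quad\text{with equality if and only if }z\in\Lambda .
\end{equation}

\begin{lem}\label{lem:dec}
Let $Z$ be a dense subset of $\Lambda$, $O\subset\R^n$ an open set, $v\in C_c^\infty(O;\spn\Lambda)$ and $\e>0$. There are finitely many $z_i\in Z$ and $\varphi_i\in C_c^\infty(O)$ such that
\[
v=\sum_i\varphi_iz_i,\qquad \sum_i|\varphi_i||z_i|\le|v|_\Lambda+\e\quad\text{in }O .
\]
\end{lem}

\begin{proof}
Fix a basis of $\spn\Lambda$ contained in $Z$. Given $x_0\in O$, approximate the terms of an optimal decomposition of $v(x_0)$ by vectors $z_i\in Z$, and expand $v(x)-\sum_iz_i$ in the basis. If the approximation is good enough, this gives a decomposition with smooth coefficients and the required bound near $x_0$. We conclude with a finite partition of unity on $\supp v$.
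\end{proof}

\subsection{Differential operators}

We write $\A=\sA(\partial)$, where $\sA:\R^n\to{\rm Lin}(V,W)$ is a nonzero homogeneous polynomial of degree $r\ge1$. A frequency $\xi\in\R^n$ is \emph{regular} if the rank of $\sA(\xi)$ is maximal. The wave cone and the \emph{regular wave cone} are
\[
\Lambda_\A:=\bigcup_{\xi\ne0}\ker\sA(\xi),\qquad \Lambda_\A^\circ:=\overline{\bigcup_{\xi\ \rm regular}\ker\sA(\xi)}\subset\Lambda_\A ,
\]
and the associated functions $|\cdot|_\Lambda$ are denoted by $|\cdot|_\A$ and $|\cdot|_\A^\circ$. The operator has \emph{constant rank} if every $\xi\neq0$ is regular, and then the two cones coincide. They may also coincide otherwise, as for $\A v=\partial_1\partial_2v_1+\partial_3^2v_2$.

Let $\Pi(\xi)$ be the orthogonal projection onto $\ker\sA(\xi)$. The following formula goes back to Decell \cite{Dec} and was used in this context in \cite{Rai}.

\begin{lem}\label{lem:decell}
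There are homogeneous polynomials $q\ge0$ and $\sG$, with $\deg q=\deg\sG+r$, such that $q(\xi)>0$ exactly when $\xi$ is regular, and
\[
q(\xi)\Pi(\xi)=q(\xi)\,{\rm Id}-\sG(\xi)\sA(\xi)\qquad\text{for all }\xi\in\R^n .
\]
\end{lem}

\begin{proof}
Let $\varrho$ be the maximal rank and $\lambda_1,\dots,\lambda_\varrho$ the $\varrho$ largest eigenvalues of $\sA(\xi)^T\sA(\xi)$. The other eigenvalues vanish, so the elementary symmetric functions of the $\lambda_i$ are polynomials in $\xi$. Set $q=\prod_i\lambda_i$. Testing on eigenvectors gives $\prod_i(\lambda_i{\rm Id}-\sA^T\sA)=q\Pi$, and it remains to expand the product.
\end{proof}

We also consider operators $\B=LD^k$ of order $k\ge1$, where $L$ is a nonzero linear map from $\mathbb T_k:=U\otimes{\rm Sym}^k\R^n$ to $V$. The symbol is $\sB(\xi)a=L(a\otimes\xi^{\otimes k})$. The tensors $a\otimes\xi^{\otimes k}$ are said to be of \emph{rank one}, and they span $\mathbb T_k$. The \emph{image cone} $\Sigma_\B$ is the closure of $\bigcup_\xi\im\sB(\xi)$, and $\|\cdot\|_\B:=|\cdot|_{\Sigma_\B}$ is a norm on $\im L$. We set
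\[
BV^\B(\Om):=\{u\in W^{k-1,1}(\Om;U):\ \B u\in\M(\Om;V)\},
\]
where $\M(\Om;V)$ is the space of finite $V$-valued Radon measures.

\subsection{Measures}

For $\mu\in\M(\Om;V)$ we put $|\mu|_\Lambda:=\big|\frac{d\mu}{d|\mu|}\big|_\Lambda|\mu|$. By Reshetnyak's theorem \cite[Theorem 2.38]{AFP}, $\mu\mapsto|\mu|_\Lambda(\Om)$ is weakly* lower semicontinuous. A measure is \emph{$\A$-free} if $\A\mu=0$ in $\mathcal D'(\Om;W)$. By the theorem of De Philippis and Rindler \cite{DPR}, the polar of an $\A$-free measure lies in $\Lambda_\A$ almost everywhere with respect to its singular part $\mu^s$. In particular,
\begin{equation}\label{eq:DPR}
|\mu^s|=|\mu^s|_\A\qquad\text{for every $\A$-free measure }\mu .
\end{equation}

For $\xi\ne0$ and $h>0$ let
\[
\gamma_{\xi,h}:=\frac h{|\xi|}\sum_{l\in\Z}\HH^{n-1}\res\{x\cdot\xi=lh\},
\]
so that $\gamma_{\xi,h}\wto\LL^n$ locally as $h\to0$. Let $P_k$ be the $1$-periodic function of zero mean with $P_k^{(k)}=\sum_{l\in\Z}\delta_l-1$. It is piecewise polynomial, its derivatives of order at most $k-1$ are bounded functions, and
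\begin{equation}\label{eq:P}
D^k\big[h^kP_k(x\cdot\xi/h)\big]=\xi^{\otimes k}(\gamma_{\xi,h}-\LL^n).
\end{equation}

\section{Singular approximation of $\A$-free measures}

\begin{defn}
A measure is \emph{flat} if it is absolutely continuous with respect to the restriction of $\HH^{n-1}$ to a countable union of hyperplanes. Two measures $\mu,\mu'\in\M(\Om;V)$ have the \emph{same boundary values} if their extensions by zero satisfy $\A(\mu-\mu')=0$ in $\mathcal D'(\R^n;W)$.
\end{defn}

\begin{thm}\label{thm:sing}
Assume that $\Lambda^\circ_\A=\Lambda_\A$, which is the case if $\A$ has constant rank. Let $\mu\in\M(\Om;V)$ be $\A$-free with $|\mu|_\A(\Om)<\infty$. Then there are flat measures $\sigma_j$ such that the measures $\mu_j:=\mu^s+\sigma_j$ are $\A$-free, have the same boundary values as $\mu$, and satisfy \eqref{eq:conj}.
\end{thm}

The condition $|\mu|_\A(\Om)<\infty$ is automatic when $\Lambda_\A$ spans $V$, that is, when $|\cdot|_\A$ is a norm on $V$. This spanning property alone does not imply \eqref{eq:conj}.

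\begin{example}\label{ex:counter}
(a) Let $n=2$, $V=\R$ and $\A=\partial_1\Delta$, so that $\Lambda_\A=\R$. If $\mu$ is $\A$-free, then $\partial_1\mu$ is harmonic. Locally, $\mu$ is therefore the sum of a smooth function and of a measure independent of $x_1$. If $\mu$ is singular, it equals the singular part of the latter, and so $\partial_1\mu=0$. Thus the $\A$-free function $x_1$ is not even a weak* limit of singular $\A$-free measures.

(b) Let $\Om=(-1,1)^3$, $V=\R^2$ and $\A v=(\partial_1v_1,\,\partial_2v_2,\,\partial_3(v_1+v_2))$. The wave cone is the union of the lines spanned by $z_1=(0,1)$, $z_2=(1,0)$ and $z_3=(1,-1)$. An $\A$-free measure satisfies $\partial_2\partial_3\mu_1=\partial_1\partial_3\mu_2=0$, and it follows that $\mu=\sum_if_i(x_i)z_i$ for some measures $f_i$ on $(-1,1)$. If $\mu$ is singular, we may replace each $f_i$ by its singular part. The three terms are then mutually singular, so that
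\[
|\mu|(\Om)=4\sum_i|z_i|\,|f_i|((-1,1)).
\]
Let $v(x)=\sum_ix_iz_i$, and let singular $\A$-free measures $\mu_j$ converge weakly* to $v$. Along a subsequence the corresponding $f_i$ converge, and their limits have the form $t+c_i$. Since $\int_{-1}^1|t+c|\,dt\ge\int_{-1}^1|t|\,dt$, we get
\[
\liminf_{j\to\infty}|\mu_j|(\Om)\ge\int_\Om\sum_i|x_i||z_i|\,dx>\int_\Om|v|_\A\,dx .
\]
The last inequality holds because $|v|_\A\le\sum_i|x_i||z_i|$ everywhere, strictly near the point $(\frac12,-\frac12,\frac12)$, where $v$ vanishes. Hence \eqref{eq:conj} fails.
\end{example}

In fact, the conclusion of Theorem \ref{thm:sing} holds \emph{only} under its hypothesis. It suffices to test it on constant fields.

\begin{prop}\label{prop:converse}
Assume that for every $z\in\Lambda_\A$ there are flat measures $\sigma_j\in\M(\Om;V)$, with the same boundary values as $z\LL^n\res\Om$, such that $\sigma_j\wto z\LL^n\res\Om$ and $|\sigma_j|(\Om)\to|z|\LL^n(\Om)$. Then $\Lambda_\A^\circ=\Lambda_\A$.
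\end{prop}

\begin{proof}
We claim that if $w\in\M(\R^n;V)$ and $\A w=0$ in $\R^n$, then $w(H)\in\Lambda_\A^\circ$ for every hyperplane $H$. After a translation, $H=\{x\cdot\xi=0\}$. Let $\eta$ be regular. By Lemma \ref{lem:decell}, for $t$ large $\eta+t\xi$ is regular and $\Pi(\eta+t\xi)$ is a bounded rational function of $t$. It therefore has a limit $\Pi_\infty$ as $t\to\infty$, and $\im\Pi_\infty\subset\Lambda^\circ_\A$. The Fourier transform of $w$ is bounded and satisfies $\hat w=\Pi\hat w$. By dominated convergence,
\[
\int_He^{-ix\cdot\eta}\,dw=\lim_{T\to\infty}\frac1T\int_0^T\hat w(\eta+t\xi)\,dt=\Pi_\infty\int_He^{-ix\cdot\eta}\,dw .
\]
Taking real parts gives $\int_H\cos(x\cdot\eta)\,dw\in\Lambda_\A^\circ$. The claim follows on letting $\eta\to0$ through regular frequencies.

Applied to $w=\sigma_j-z\LL^n\res\Om$, the claim gives $\sigma_j(H)\in\Lambda^\circ_\A$ for all $H$. As $\sigma_j$ is flat and distinct hyperplanes meet in $\HH^{n-1}$-null sets,
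\[
|\sigma_j(\Om)|^\circ_\A\le\sum_H|\sigma_j(H)|^\circ_\A=\sum_H|\sigma_j(H)|\le|\sigma_j|(\Om).
\]
The convergence of the masses implies $\sigma_j(\Om)\to z\LL^n(\Om)$. Hence $|z|^\circ_\A\le|z|$, and $z\in\Lambda_\A^\circ$ by \eqref{eq:eq}.
\end{proof}

Theorem \ref{thm:sing}, together with \eqref{eq:DPR} and lower semicontinuity, identifies the following relaxation.

\begin{cor}
If $\Lambda_\A^\circ=\Lambda_\A$, then for every $\A$-free $\mu\in\M(\Om;V)$,
\[
\inf\Big\{\liminf_{j\to\infty}|\mu_j|(\Om):\ \A\mu_j=0,\ \mu_j\perp\LL^n,\ \mu_j\wto\mu\Big\}=|\mu|_\A(\Om).
\]
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Set $V_0:=\spn\Lambda_\A^\circ$.

\medskip
\noindent{\bf Step 1.} Let $v\in L^1(\Om;V_0)$ and $\e>0$. We construct flat measures $\sigma_h$ and functions $v_h\in L^1(\Om;V_0)$ such that $\sigma_h+v_h$ has the same boundary values as $v$, converges weakly* to $v$ as $h\to0$, and, for $h$ small,
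\begin{equation}\label{eq:step1}
\int_\Om|v_h|^\circ_\A\,dx\le\e,\qquad|\sigma_h|(\Om)\le\int_\Om|v|^\circ_\A\,dx+\e .
\end{equation}
By density and Lemma \ref{lem:dec}, there is a finite sum $\tilde v=\sum_i\varphi_iz_i$, with $\varphi_i\in C_c^\infty(\Om)$, $z_i\in\ker\sA(\xi_i)$ and $\xi_i$ regular, such that
\[
\int_\Om|v-\tilde v|_\A^\circ\,dx<\e,\qquad\sum_i|z_i|\int_\Om|\varphi_i|\,dx<\int_\Om|v|_\A^\circ\,dx+\e .
\]
By Lemma \ref{lem:decell}, $\sB_0:=q\Pi$ is a homogeneous polynomial, of degree $k$ say. It satisfies $\sA\sB_0=0$ and $\im\sB_0(\xi)\subset V_0$ for all $\xi$. Define
\[
u_h(x):=h^k\sum_i\varphi_i(x)P_k(x\cdot\xi_i/h)\frac{z_i}{q(\xi_i)},\qquad\sigma_h:=\sum_i\varphi_iz_i\,\gamma_{\xi_i,h}.
\]
Leibniz' rule and \eqref{eq:P} give $\sB_0(\partial)u_h=\sigma_h-\tilde v+\rho_h$, where $\rho_h$ is a $V_0$-valued function with $\|\rho_h\|_\infty\le Ch$. Set $v_h:=v-\tilde v+\rho_h$. Then $\sigma_h+v_h-v=\sB_0(\partial)u_h$ is $\A$-free in $\R^n$, because $u_h$ has compact support in $\Om$. The other properties follow from $\gamma_{\xi_i,h}\wto\LL^n$.

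\medskip
\noindent{\bf Step 2.} We remove the remainder by iteration. Put $v^0:=v$. For $l\ge1$, apply Step 1 to $v^{l-1}$ with $2^{-l}\e$ in place of $\e$ and with $h$ small, and call the result $(\sigma^l,v^l)$. By \eqref{eq:step1}, the series $\sigma:=\sum_{l\ge1}\sigma^l$ converges in total variation, and
\[
|\sigma|(\Om)\le\int_\Om|v|_\A^\circ\,dx+2\e,\qquad|\sigma-\sigma^1-v^1|(\Om)\le2\e .
\]
The measure $\sigma$ is flat. It has the same boundary values as $v$, since this is true of $\sigma^1+\dots+\sigma^l+v^l$ for every $l$. Moreover, $\sigma^1+v^1$ can be taken in any prescribed weak* neighbourhood of $v$. Letting $\e\to0$, we obtain flat measures $\sigma_j\wto v$, with the same boundary values as $v$, such that $\limsup_j|\sigma_j|(\Om)\le\int_\Om|v|_\A^\circ\,dx$.

\medskip
\noindent{\bf Step 3.} Write $\mu=v\LL^n+\mu^s$. By hypothesis $|\cdot|^\circ_\A=|\cdot|_\A$ and $v\in L^1(\Om;V_0)$. With $\sigma_j$ as in Step 2, the measures $\mu_j=\mu^s+\sigma_j$ are singular and $\A$-free, and they converge weakly* to $\mu$. Their polars lie in $\Lambda_\A$ by \cite{DPR}. By \eqref{eq:DPR},
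\[
\limsup_{j\to\infty}|\mu_j|_\A(\Om)=\limsup_{j\to\infty}|\mu_j|(\Om)\le|\mu^s|_\A(\Om)+\int_\Om|v|_\A\,dx=|\mu|_\A(\Om).
\]
Lower semicontinuity concludes the proof.
\end{proof}

\section{Spline approximation of functions of bounded $\B$-variation}

\begin{defn}
A function on $\R^n$, or on an open half-space, is \emph{piecewise polynomial of degree $d$} if, within every ball, it is a polynomial of degree at most $d$ on each cell of some finite arrangement of hyperplanes. It has \emph{finitely many pieces} if one arrangement works on the whole domain. It is a \emph{spline of degree $d$} if in addition it is of class $C^{d-1}$, with no condition when $d=0$. The real splines of degree $d$ on $\R^n$ form the space $\Sp_d(\R^n)$.

A measure is \emph{polyhedral} if it is (the restriction to $\Om$ of) a finite sum $\sum_F\theta_F\HH^{n-1}\res F$, where the $F$ are $(n-1)$-dimensional convex polytopes and the $\theta_F$ are constant vectors.
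\end{defn}

\begin{rem}\label{rem:spline}
A function $s$ is a spline of degree $d$ if and only if its distributional derivative $D^ds$ is piecewise constant. If $s:\R^n\to U$ is a compactly supported spline of degree $k-1$, then $D^ks$ is polyhedral. Its density on a face with normal $\nu$ is a symmetric tensor of the form $J\otimes\nu$, hence of the form $a\otimes\nu^{\otimes k}$. Therefore $|\B s|=\|\B s\|_\B$ as measures. When $k=1$, the same equality holds for piecewise affine $s$ with $\B s=0$ in each piece.
\end{rem}

We shall use the following condition on $\B=LD^k$:
\begin{equation}\tag{R}\label{R}
\ker L\text{ is spanned by tensors }a\otimes\xi^{\otimes k}\text{ with }\xi\in\Z^n\setminus\{0\}\text{ and }\sB(\xi)a=0 .
\end{equation}
It holds trivially for $\B=D^k$, in which case $\|\cdot\|_\B$ is the nuclear norm on $\mathbb T_k$.

\begin{thm}\label{thm:spline}
Let $\Om$ have Lipschitz boundary, and assume that either {\rm(a)} $\B$ satisfies \eqref{R}, or {\rm(b)} $k=1$. For every $u\in BV^\B(\Om)$ there are compactly supported maps $u_j:\R^n\to U$ such that
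\[
\begin{cases}
u_j\to u\quad\text{strongly in }W^{k-1,1}(\Om;U),\\
|\B u_j|(\Om)=\|\B u_j\|_\B(\Om)\to\|\B u\|_\B(\Om).
\end{cases}
\]
In case {\rm(a)} the $u_j$ are splines of degree $k-1$. In case {\rm(b)} they are piecewise affine, with $\B u_j=0$ in each piece.
\end{thm}

When $\B$ is the gradient or the symmetric gradient, $\|\cdot\|_\B$ is the Schatten-$1$ norm or its symmetric version \cite[Lemmas 2.1 and 2.2]{BI}, and case (b) gives the two main theorems of \cite{BI}. For $k\ge2$ some hypothesis is needed, even if arbitrary densities are allowed on the interfaces.

\begin{example}\label{ex:tracefree}
Let $\Om$ be the unit disc in $\R^2$ and $\B u=D^2u-\frac12(\Delta u)\,{\rm Id}$. The image cone is the whole plane of trace-free symmetric matrices, so $\|\cdot\|_\B=|\cdot|$ there. Let $w\in BV^\B(\Om)$ be such that $\B w$ is concentrated on finitely many lines. On each cell, $w$ is the sum of $c|x|^2$ and of an affine function. Since $w\in W^{1,1}$, adjacent polynomials agree on a segment, so $c$ is the same on all cells. Hence $w-c|x|^2$ is continuous and piecewise affine, and $\sqrt2\,|\B w|=|\Delta w-4c|$ as measures.

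Suppose that such functions $w_j$ converge in $L^1(\Om)$ to $u=x_1|x|^2$, for which $\Delta u=8x_1$ and $\sqrt2\,|\B u|=4|x|$. Testing $\Delta w_j-4c_j$ with functions that are odd in $x_1$, we find
\[
\liminf_{j\to\infty}\sqrt2\,|\B w_j|(\Om)\ge\int_\Om8|x_1|\,dx=\frac{32}3>\frac{8\pi}3=\sqrt2\,|\B u|(\Om).
\]
\end{example}

The proof of Theorem \ref{thm:spline} requires a way of cutting off splines. In the next two lemmas we allow dimensions smaller than two.

\begin{lem}\label{lem:ext}
Let $n\ge1$, $0\le m\le d-1$ and $K=[-R,R]^{n-1}$ with $R>0$. Let $g\in\Sp_{d-m}(\R^{n-1})$ be supported in $K$. There is a spline $F$ of degree $d$ on $\{x_n>0\}$, of class $C^{d-1}$ up to the boundary and supported in $K\times[0,1]$, such that
\[
\partial_n^lF(\cdot,0)=0\quad\text{for }l<m,\qquad\partial_n^mF(\cdot,0)=g .
\]
\end{lem}

\begin{proof}
For $y=(y',y_n)\in\R^n$, let $G(y):=y_n^{d-m}g(y'/y_n)$ if $y_n>0$, and $G(y):=0$ otherwise. This function is supported in the convex set $\mathcal C:=\{y:\ y_n\ge0,\ y'\in y_nK\}$. It is piecewise polynomial of degree $d-m$ with finitely many pieces. It is of class $C^{d-m-1}$ away from the origin, and also at the origin by homogeneity.

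On $\R^n\times(0,\infty)$ we define
\[
f_0(y,t):=G(y-tv_0),\qquad f_i(y,t):=\int_0^tf_{i-1}(y-\tau v_i,t-\tau)\,d\tau\quad(1\le i\le m),
\]
where the vectors $v_i$ belong to $\mathcal C\cap\{y_n\ge1\}$. We claim that they can be chosen so that $f_i$ is a spline of degree $d-m+i$ with finitely many pieces.

This is clear for $i=0$. Assume it for $i-1$, and choose $v_i$ so that $(v_i,1)$ is parallel to none of the hyperplanes of an arrangement for $f_{i-1}$. This is possible because $\mathcal C\cap\{y_n\ge1\}$ has interior points. After the shear $(y,t)\mapsto(y-tv_i,t)$ we have $f_i(y,t)=\int_0^tf_{i-1}(y,\tau)\,d\tau$, and each cell has the form
\[
\{(y,t):\ \max\{0,a_1(y),a_2(y),\dots\}<t<\min\{b_1(y),b_2(y),\dots\}\}
\]
with finitely many affine functions $a_l$, $b_l$. A derivative of $f_i$ of order $d-m+i$ that involves $\partial_t$ is a derivative of $f_{i-1}$ of order $d-m+i-1$, so it is piecewise constant. If $|\alpha|=d-m+i-1$, then $\partial_y^\alpha f_i=\int_0^t\partial_y^\alpha f_{i-1}\,d\tau$ is a finite linear combination of functions
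\[
\big(\min\{t,b_1(y),\dots\}-\max\{0,a_1(y),\dots\}\big)^+ .
\]
These are continuous and piecewise affine, so the remaining derivatives of order $d-m+i$ are piecewise constant too. The claim follows from Remark \ref{rem:spline}.

By induction, $f_i$ vanishes outside $\{(y,t):\ y\in\mathcal C,\ y_n\ge t\}$, and $f_i(y,t)/t^i\to G(y)/i!$ locally uniformly as $t\to0$. Now set $F(x',x_n):=f_m((x',1),x_n)$. This is a spline of degree $d$ with finitely many pieces, supported in $K\times[0,1]$. Its derivatives of order $d$ are bounded, so it is $C^{d-1}$ up to the boundary. Finally $F(x',t)/t^m\to g(x')/m!$ as $t\to0$, which gives the boundary values by Taylor's formula.
\end{proof}

Write $\tau_\alpha s:=s(\cdot-\alpha)$. We say that a linear map $T$ has \emph{finite range} if there is $R$ such that $\supp Ts\subset\supp s+[-R,R]^n$ for all $s$. Such maps commute with locally finite sums.

\begin{lem}\label{lem:pu}
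For all $n,d\ge0$ there are $R>0$ and a linear map $\Psi:\Sp_d(\R^n)\to\Sp_d(\R^n)$ of finite range such that, for every $s\in\Sp_d(\R^n)$,
\begin{equation}\label{eq:pu}
\supp\Psi s\subset[-R,R]^n,\qquad s=\sum_{\alpha\in\Z^n}\tau_\alpha\Psi\tau_{-\alpha}s .
\end{equation}
\end{lem}

\begin{proof}
If $d=0$, we multiply by the characteristic function of $[0,1)^n$. If $n=0$, we take the identity. Let $n,d\ge1$, and assume the result in dimension $n-1$ for all degrees.

\medskip
\noindent{\bf Step 1.} Fix $0\le m\le d-1$. Let $\Psi'$ be the map given by the induction hypothesis for $\Sp_{d-m}(\R^{n-1})$, and let $K$ be a cube as in \eqref{eq:pu} for $\Psi'$. Applying Lemma \ref{lem:ext} to an algebraic basis of the space of splines supported in $K$, we may assume that $F=F[g]$ depends linearly on $g$. For an arbitrary $g\in\Sp_{d-m}(\R^{n-1})$, set
\[
\mathcal E_mg:=\sum_{\beta\in\Z^{n-1}}\tau_{(\beta,0)}F[\Psi'\tau_{-\beta}g].
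\]
The sum is locally finite. It defines a spline of degree $d$ on the half-space, supported in $\{x_n\le1\}$ and within a fixed distance of $\supp g\times\{0\}$. Its normal derivatives on $\{x_n=0\}$ vanish up to order $m-1$, and the one of order $m$ is $g$. The map $\mathcal E_m$ is linear and commutes with translations by $\Z^{n-1}$.

\medskip
\noindent{\bf Step 2.} Given $s\in\Sp_d(\R^n)$, let $s_0$ be its restriction to $\{x_n\geq0\}$, and put
\[
s_{m+1}:=s_m-\mathcal E_m\big(\partial_n^ms_m(\cdot,0)\big),\qquad0\le m\le d-1 .
\]
This makes sense because the trace $\partial_n^ms_m(\cdot,0)$ belongs to $\Sp_{d-m}(\R^{n-1})$. All derivatives of $s_d$ of order at most $d-1$ vanish on $\{x_n=0\}$. Its extension by zero, denoted by $\Gamma s$, therefore belongs to $\Sp_d(\R^n)$. The map $\Gamma$ is linear, has finite range and commutes with $\tau_{e_1},\dots,\tau_{e_{n-1}}$. Moreover $\Gamma s=0$ on $\{x_n\le0\}$ and $\Gamma s=s$ on $\{x_n\ge1\}$. Consequently, $\Psi_n:=\Gamma-\tau_{e_n}\Gamma\tau_{-e_n}$ produces splines supported in $\{0\le x_n\le2\}$, and by telescoping
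\[
\sum_{l\in\Z}\tau_{le_n}\Psi_n\tau_{-le_n}s=s .
\]

\noindent{\bf Step 3.} Define $\Psi_1,\dots,\Psi_{n-1}$ in the same way for the other coordinates, and let $\Psi:=\Psi_1\cdots\Psi_n$. As all factors have finite range, so does $\Psi$, and the supports of the $\Psi s$ lie in a fixed cube. Since $\Psi_i$ commutes with $\tau_{e_l}$ for $l\ne i$,
\[
\tau_\alpha\Psi\tau_{-\alpha}=(\tau_{\alpha_1e_1}\Psi_1\tau_{-\alpha_1e_1})\cdots(\tau_{\alpha_ne_n}\Psi_n\tau_{-\alpha_ne_n}).
\]
Summing over $\alpha_n,\dots,\alpha_1$ in turn gives \eqref{eq:pu}.
\end{proof}

We can now realize any decomposition of $\B u$ along the image cone, optimal or not.

\begin{prop}\label{prop:lam}
Assume {\rm(a)} or {\rm(b)} of Theorem \ref{thm:spline}. Let $u\in C_c^\infty(\R^n;U)$, and suppose that $\B u=\sum_i\varphi_i\sB(\xi_i)a_i$, a finite sum with $\varphi_i\in C_c^\infty(\R^n)$, $\xi_i\in\Z^n\setminus\{0\}$ and $a_i\in U$. Then for $0<h\le1$ there are compactly supported maps $u_h$, of the type described in Theorem \ref{thm:spline}, such that
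\[
\|u_h-u\|_{W^{k-1,\infty}(\R^n)}+\Big|\B u_h-\sum_i\varphi_i\sB(\xi_i)a_i\,\gamma_{\xi_i,h}\Big|(\R^n)\le Ch,
\]
with $C$ independent of $h$.
\end{prop}

\begin{proof}
The function $\kappa:=D^ku-\sum_i\varphi_i\,a_i\otimes\xi_i^{\otimes k}$ takes its values in $\ker L$. In case (a), we expand it in a basis of $\ker L$ given by \eqref{R} and add these terms to the list. This does not change the sums in the statement, so in case (a) we may assume that $\kappa=0$.

For $\alpha\in\Z^n$, let $t_\alpha$ be the Taylor polynomial of degree $k$ of $u$ at $h\alpha$, and consider the laminate
\[
w_\alpha(x):=t_\alpha(x)+h^k\sum_i\varphi_i(h\alpha)\,a_i\,P_k(x\cdot\xi_i/h).
\]
By \eqref{eq:P},
\begin{equation}\label{eq:model}
D^kw_\alpha=\kappa(h\alpha)\LL^n+\sum_i\varphi_i(h\alpha)\,a_i\otimes\xi_i^{\otimes k}\,\gamma_{\xi_i,h}.
\end{equation}
Let $X$ be the space of the maps $p+\sum_ic_ia_iP_k(x\cdot\xi_i)$, where $p$ is a polynomial of degree at most $k$, $c_i\in\R$, and $D^kp-\sum_ic_i\,a_i\otimes\xi_i^{\otimes k}$ is zero in case (a), or belongs to $\ker L$ in case (b). This space is finite dimensional and independent of $h$. It is invariant under $\tau_\alpha$ because the $\xi_i$ are integer vectors, and it contains $M_\alpha:=h^{-k}w_\alpha(h\,\cdot)$.

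In case (a) the elements of $X$ are splines of degree $k-1$, and we let the map $\Psi$ of Lemma \ref{lem:pu} act on their components. In case (b) we let $\Psi$ be the multiplication by the characteristic function of $[0,1)^n$. In both cases \eqref{eq:pu} holds on $X$, and $\Psi M$ is of the required type for $M\in X$. Fix a norm $\|\cdot\|_X$. Since $X$ is finite dimensional,
\begin{equation}\label{eq:X}
\|\Psi M\|_{W^{k-1,\infty}(\R^n)}+|D^k\Psi M|(\R^n)\le C\|M\|_X\qquad\text{for all }M\in X .
\end{equation}

Define
\[
S:=\sum_{\alpha\in\Z^n}\tau_\alpha\Psi\tau_{-\alpha}M_\alpha,\qquad u_h(x):=h^kS(x/h).
\]
The sum is finite, since $M_\alpha=0$ unless $h\alpha$ lies in a fixed compact set. On the cube $Q_\beta:=\beta+(-1,1)^n$, with $\beta\in\Z^n$, formula \eqref{eq:pu} gives
\[
S-M_\beta=\sum_{|\alpha-\beta|_\infty\le R+1}\tau_\alpha\Psi\tau_{-\alpha}(M_\alpha-M_\beta).
\]
For the indices in this sum, $\varphi_i(h\alpha)-\varphi_i(h\beta)=O(h)$. By Taylor's formula, the coefficients of the polynomial $x\mapsto h^{-k}(t_\alpha-t_\beta)(h\alpha+hx)$ are also $O(h)$. Hence $\|\tau_{-\alpha}(M_\alpha-M_\beta)\|_X\le Ch$. Using \eqref{eq:X} and scaling back, we obtain
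\[
\|u_h-w_\beta\|_{W^{k-1,\infty}(hQ_\beta)}\le Ch^2,\qquad|D^k(u_h-w_\beta)|(hQ_\beta)\le Ch^{n+1}.
\]
On the other hand, $\|w_\beta-u\|_{W^{k-1,\infty}(hQ_\beta)}\le Ch$. By \eqref{eq:model}, $L\kappa=0$ and $\gamma_{\xi_i,h}(hQ_\beta)\le Ch^n$, we also have
\[
\Big|\B w_\beta-\sum_i\varphi_i\sB(\xi_i)a_i\,\gamma_{\xi_i,h}\Big|(hQ_\beta)\le Ch^{n+1}.
\]
The cubes $hQ_\beta$ cover $\R^n$, and only $O(h^{-n})$ of them contribute. Summing over them proves the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spline}]
By Remark \ref{rem:spline} and lower semicontinuity, it suffices to find $u_j\to u$ with $\limsup_j|\B u_j|(\Om)\le\|\B u\|_\B(\Om)$.

\medskip
\noindent{\bf Step 1.} We reduce to $u\in C_c^\infty(\R^n;U)$. Since $\Om$ is Lipschitz, there are finitely many $\theta_l\in C_c^\infty(\R^n;[0,1])$, with $\sum_l\theta_l=1$ near $\overline\Om$, and vectors $y_l$, such that
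\[
B(x+\e y_l,2\e)\cap\supp\theta_l\subset\Om\qquad\text{for all }x\in\overline\Om\text{ and all small }\e>0 .
\]
Let $\eta_\e\ge0$ be a mollifier supported in $B(0,\e)$. For a function or measure $w$ on $\Om$, extended by zero, set
\begin{equation}\label{eq:T}
T_l^\e w(x):=(\eta_\e*w)(x+\e y_l).
\end{equation}
On a neighbourhood of $\overline\Om$, the derivatives of $T_l^\e(\theta_lw)$ are obtained by differentiating $\theta_lw$ in $\Om$. Thus $u^\e:=\sum_lT_l^\e(\theta_lu)$ converges to $u$ in $W^{k-1,1}(\Om;U)$, and in $\Om$
\[
\B u^\e=\sum_lT_l^\e(\theta_l\B u)+\sum_lT_l^\e g_l,\qquad g_l:=\B(\theta_lu)-\theta_l\B u\in L^1(\Om;\im L).
\]
The second sum tends to $\sum_lg_l=0$ in $L^1$. By Jensen's inequality, the $\|\cdot\|_\B$-mass of the first is at most $\|\B u\|_\B(\Om)$. A diagonal argument gives the reduction.

\medskip
\noindent{\bf Step 2.} Let $u\in C_c^\infty(\R^n;U)$ and $\e>0$. The vectors $\sB(\xi)a$ with $\xi\in\Z^n\setminus\{0\}$ are dense in $\Sigma_\B$. By Lemma \ref{lem:dec}, we can write $\B u=\sum_i\varphi_iz_i$ with $z_i$ of this form and $\sum_i|\varphi_i||z_i|\le\|\B u\|_\B+\e$. The maps $u_h$ of Proposition \ref{prop:lam} converge to $u$. As $\LL^n(\partial\Om)=0$,
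\[
\limsup_{h\to0}|\B u_h|(\Om)\le\sum_i|z_i|\int_{\overline\Om}|\varphi_i|\,dx\le\|\B u\|_\B(\Om)+\e\LL^n(\Om).
\]
A further diagonal argument ends the proof.
\end{proof}

\section{Polyhedral approximation of $\A$-free measures}

In this section $\A$ has \emph{complex constant rank}, meaning that the rank of $\sA(\xi)$ is the same for all $\xi\in\C^n\setminus\{0\}$, and we assume that $\Lambda_\A\ne\{0\}$. Then there is an operator $\B=LD^k$ with
\begin{equation}\label{eq:exact}
\im\sB(\xi)=\ker\sA(\xi)\qquad\text{for all }\xi\in\C^n\setminus\{0\}.
\end{equation}
Indeed, take homogeneous generators of the module of polynomial maps $b$ with $\sA b=0$. By Cramer's rule their values span $\ker\sA(\xi)$ at each $\xi\ne0$. Multiply each of them by all monomials of the appropriate degree, so as to reach a common degree $k\ge1$, and use the products as the columns of $\sB$. We fix any $\B$ satisfying \eqref{eq:exact}. It has complex constant rank, and $\Sigma_\B=\Lambda_\A$.

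Besides \eqref{R}, we need the condition
\begin{equation}\tag{P}\label{P}
\text{every polynomial row $p$ with $p\,\sB=0$ equals $c\,\sA$ for a polynomial row $c$,}
\end{equation}
known as controllability, see \cite{HNR}. The Ehrenpreis--Malgrange theorem \cite[Section 7.6]{Hor} states that, on a convex open set, a smooth field $v$ is of the form $\B u$ with $u$ smooth if and only if $p(\partial)v=0$ whenever $p\,\sB=0$. Under \eqref{P}, this applies to every smooth $\A$-free field.

\begin{thm}\label{thm:poly}
Let $\Om$ be convex. The following are equivalent.
\begin{itemize}
\item[\rm(i)] For every $\A$-free $\mu\in\M(\Om;V)$ there are polyhedral $\A$-free measures $\mu_j$ such that $\mu_j\wto\mu$ and $|\mu_j|(\Om)\to|\mu|_\A(\Om)$.
\item[\rm(ii)] Conditions \eqref{P} and \eqref{R} hold.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:dual}
Let $L'$ be a linear form on $\mathbb T_k$ that vanishes on the rank-one tensors listed in \eqref{R}, and let $\sB'$ be the symbol of $\B':=L'D^k$. Condition \eqref{R} says that every such $L'$ vanishes on $\ker L$. Let $q$ and $\sG$ be given by Lemma \ref{lem:decell} applied to $\sB$, so that $q>0$ on $\R^n\setminus\{0\}$. The polynomial $\sB'(q\,{\rm Id}-\sG\sB)$ vanishes on $\Z^n$, hence identically. Thus
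\begin{equation}\label{eq:pq}
q\,\sB'=p\,\sB,\qquad\text{where }p:=\sB'\sG\text{ is homogeneous of degree }\deg q .
\end{equation}
It follows that $\sB'(\xi)$ vanishes on $\ker\sB(\xi)$ for complex $\xi$ with $q(\xi)\neq0$. By constant rank and continuity, it does so for all $\xi\in\C^n\setminus\{0\}$.
\end{rem}

For gradients both conditions hold. For symmetric gradients \eqref{R} fails, since no nonzero skew matrix has rank one. So the piecewise affine densities produced by the piecewise rigid maps of \cite{BI} cannot be replaced by piecewise constant ones. Here is a large class for which both conditions hold.

\begin{prop}\label{prop:onto}
Assume that $\sA(\xi)$ is onto for every $\xi\in\C^n\setminus\{0\}$, and that either $n\ge3$, or $n=2$ and $r=1$. Then \eqref{P} and \eqref{R} hold.
\end{prop}

\begin{proof}
If $p\,\sB=0$, then for each complex $\xi\neq0$ there is a unique $c(\xi)$ with $p(\xi)=c(\xi)\sA(\xi)$. The map $c$ is rational and has no pole outside the origin. Since $n\ge2$, it is a polynomial. This is \eqref{P}.

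The kernels $\ker\sA(\xi)$ form a vector bundle $\mathcal K$ on $\mathbb P^{n-1}(\C)$, and there is an exact sequence
\[
0\to W^*\otimes\mathcal O(-r)\to V^*\otimes\mathcal O\to\mathcal K^*\to0 .
\]
Under our assumptions $H^1(\mathbb P^{n-1},\mathcal O(-r))=0$, see \cite[Theorem III.5.1]{Har}. So every section of $\mathcal K^*$ is the restriction of a constant linear form. If $L'$ is as in Remark \ref{rem:dual}, then $\sB(\xi)a\mapsto\sB'(\xi)a$ defines such a section. Hence $\sB'=\ell\,\sB$ for a constant $\ell$, that is, $L'=\ell L$. This is \eqref{R}.
\end{proof}

The proposition applies to the divergence on $\Ms$, because $a\odot\xi\ne0$ for all nonzero complex vectors $a$ and $\xi$. For this operator the convexity of $\Om$ is not needed.

\begin{thm}\label{thm:div}
Let $\Om$ have Lipschitz boundary, and let $\sigma\in\M(\Om;\Ms)$ satisfy $\dive\sigma=0$. There are polyhedral measures $\sigma_j\in\M(\Om;\Ms)$ such that
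\[
\begin{cases}
\dive\sigma_j=0\ \text{ in }\Om,\qquad\sigma_j\wto\sigma,\\
|\sigma_j|(\Om)=|\sigma_j|_{\dive}(\Om)\to|\sigma|_{\dive}(\Om).
\end{cases}
\]
\end{thm}

For $n=3$ this is the density result anticipated in \cite[Section 5]{BI}, where the explicit expression of $|\cdot|_{\dive}$ is recalled from \cite{BIR}.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
{\bf Step 1: (ii) implies (i).} By \eqref{P}, no nonzero constant row annihilates $\sB$, so $\Lambda_\A$ spans $V$. Dilating $\mu$ about a point of $\Om$ and mollifying, we obtain $\A$-free fields $v_\e\wto\mu$, each smooth on a convex neighbourhood of $\overline\Om$, with $\limsup_\e|v_\e|_\A(\Om)\le|\mu|_\A(\Om)$. By \eqref{P}, $v_\e=\B u_\e$ with $u_\e$ smooth. We apply Theorem \ref{thm:spline}(a) to $u_\e$. If $s$ is a compactly supported spline of degree $k-1$, then $\B s$ is polyhedral and $\A$-free. A diagonal argument and lower semicontinuity give (i).

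\medskip
\noindent{\bf Step 2: (i) implies \eqref{P}.} Let $p\,\sB=0$. We may assume that $p$ is homogeneous, of degree $d$ say. Then $p\,\Pi=0$, and Lemma \ref{lem:decell} for $\sA$ gives $q\,p=p\,\sG\sA$ with $q$ elliptic. So $p(\partial)\mu$ is real analytic for every $\A$-free $\mu$. If $\mu$ is polyhedral, then $p(\partial)\mu$ vanishes on an open set, hence in $\Om$. By (i), it vanishes for all $\A$-free measures.

The pairing $(p,v)\mapsto p(\partial)v$ between homogeneous rows and homogeneous polynomial fields of degree $d$ is nondegenerate. The annihilator of the subspace of rows $c\,\sA$ consists of the $\A$-free fields. Since $p$ annihilates all of them, it belongs to that subspace.

\medskip
\noindent{\bf Step 3: an identity for polyhedral measures.} Let $L'$, $p$ and $q$ be as in Remark \ref{rem:dual}. To a polyhedral measure $\mu=\sum_F\theta_F\HH^{n-1}\res F$ we associate
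\[
\mu':=\sum_F\frac{p(\nu_F)\theta_F}{q(\nu_F)}\,\HH^{n-1}\res F,
\]
where $\nu_F$ is a unit normal to $F$. Then $|\mu'|\le C|\mu|$, with $C$ independent of $\mu$. We claim that
\begin{equation}\label{eq:lift}
p(\partial)\mu=q(\partial)\mu'\quad\text{in }\Om\qquad\text{whenever $\mu$ is $\A$-free.}
\end{equation}
Take a finite arrangement of hyperplanes such that every $F$ is a union of faces. Suppose that $\rho:=p(\partial)\mu-q(\partial)\mu'$ is not zero in $\Om$. Choose a point of $\Om\cap\supp\rho$ lying in a relatively open face of smallest possible codimension $m$, and take it as the origin. By the definition of $\mu'$, we have $m\ge2$.

Let $N\simeq\R^m$ be the normal space to this face, and restrict all symbols to $N$. Near the origin, $\mu=\mu_0\otimes\LL^{n-m}$ and $\mu'=\mu'_0\otimes\LL^{n-m}$. Here $\mu_0$ and $\mu_0'$ are finite linear combinations of restrictions of $\HH^{m-1}$ to $(m-1)$-dimensional simplicial cones in $N$, and $\A\mu_0=0$. The distribution $p(\partial)\mu_0-q(\partial)\mu_0'$ is homogeneous of degree $-1-\deg q$. It is supported at the origin, by the minimality of $m$. It thus equals $\omega(\partial)\delta_0$ for a nonzero polynomial $\omega$ of degree $\deg q+1-m<\deg q$.

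Differentiating the measure of a simplicial cone once along each of its edges produces a multiple of $\delta_0$. Hence there is a product $\pi$ of real linear forms such that $\pi(\partial)\mu_0=b(\partial)\delta_0$ and $\pi(\partial)\mu_0'=b'(\partial)\delta_0$ for some polynomials $b$, $b'$. They satisfy
\[
\sA b=0,\qquad\pi\omega=p\,b-q\,b'\qquad\text{on }N .
\]
Near each nonzero point of $N\otimes\C$, \eqref{eq:exact} and the constant rank of $\sB$ allow us to write $b=\sB a$ with $a$ holomorphic. Then $p\,b=q\,\sB'a$ by \eqref{eq:pq}. So the rational function $p\,b/q$ has no pole outside the origin, and it is a polynomial because $m\ge2$. Therefore $q$ divides $\pi\omega$. Being positive on $N\setminus\{0\}$, $q$ has no real linear factor, so it divides $\omega$. This contradicts $\deg\omega<\deg q$, and \eqref{eq:lift} is proved.

\medskip
\noindent{\bf Step 4: (i) implies \eqref{R}.} Let $u\in C_c^\infty(\Om;U)$, and let $\mu_j$ approximate $\B u$ as in (i). By \eqref{eq:DPR}, lower semicontinuity on open subsets and convergence of the total masses, $|\mu_j|\wto|\B u|_\A\LL^n$. Along a subsequence $\mu_j'\wto\lambda$, with $|\lambda|\le C|\B u|_\A\LL^n$. Passing to the limit in \eqref{eq:lift} and using \eqref{eq:pq}, we get
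\[
q(\partial)\lambda=p(\partial)\B u=q(\partial)\B'u .
\]
So $\lambda-\B'u$ is real analytic in $\Om$. It vanishes outside $\supp u$, hence everywhere. We conclude that $|L'D^ku|\le C|LD^ku|_\A$ in $\Om$. Since $D^ku$ can be prescribed arbitrarily at one point, $L'$ vanishes on $\ker L$. By Remark \ref{rem:dual}, this is \eqref{R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Let $\B$ satisfy \eqref{eq:exact} for $\A=\dive$. By Proposition \ref{prop:onto}, \eqref{P} and \eqref{R} hold, and $|\cdot|_{\dive}$ is a norm on $\Ms$. As before, only the upper bound on the masses has to be proved.

\medskip
\noindent{\bf Step 1.} We reduce to the case where $\sigma\in C_c^\infty(\R^n;\Ms)$ and $\dive\sigma=0$ near $\overline\Om$. With the notation \eqref{eq:T}, let
\[
\sigma^\e:=\sum_lT_l^\e(\theta_l\sigma),\qquad f^\e:=\sum_lT_l^\e(\sigma\nabla\theta_l).
\]
Then $\sigma^\e\wto\sigma$, $|\sigma^\e|_{\dive}(\Om)\le|\sigma|_{\dive}(\Om)$, and $\dive\sigma^\e=f^\e$ near $\overline\Om$. Let $\mathcal N$ be the symmetric gradient of the Kelvin fundamental solution of the elliptic operator $w\mapsto\dive(Dw+Dw^T)/2$. Thus $|\mathcal N(x)|\le C|x|^{1-n}$, and for compactly supported $f$ the field $\mathcal N*f$ is symmetric with divergence $f$. The functions $g_l:=\mathcal N*(\sigma\nabla\theta_l)$ are locally integrable and $\sum_lg_l=0$. Hence
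\[
\mathcal N*f^\e=\sum_l(\eta_\e*g_l)(\cdot+\e y_l)\to0\quad\text{in }L^1_{\rm loc}(\R^n).
\]
The fields $\sigma^\e-\mathcal N*f^\e$, multiplied by a cut-off function equal to $1$ near $\overline\Om$, give the reduction.

\medskip
\noindent{\bf Step 2.} Let $\phi_l(x)$ be the primitive in $x_l$, starting from $-\infty$, of the $l$-th component of $\dive\sigma$. Then $\partial_l\phi_l=0$ near $\overline\Om$. The field $\sigma-\sum_l\phi_l\,e_l\otimes e_l$ is smooth and divergence-free in all of $\R^n$, so it equals $\B u$ for a smooth $u$. We cut off $u$ and the $\phi_l$ outside a large ball and redefine $\sigma$ accordingly, which does not change it near $\overline\Om$. We then have
\[
\sigma=\B u+\sum_l\phi_l\,e_l\otimes e_l,\qquad u,\ \phi_l\in C_c^\infty .
\]
Given $\e>0$, Lemma \ref{lem:dec} provides a decomposition $\sigma=\sum_i\varphi_iz_i$ with $z_i\in\im\sB(\xi_i)$, $\xi_i\in\Z^n\setminus\{0\}$ and $\sum_i|\varphi_i||z_i|\le|\sigma|_{\dive}+\e$. Also $e_l\otimes e_l\in\im\sB(e_{l+1})$, where $e_{n+1}:=e_1$. Proposition \ref{prop:lam}, applied to the decomposition $\B u=\sum_i\varphi_iz_i-\sum_l\phi_l\,e_l\otimes e_l$, yields splines $u_h$ with
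\[
\Big|\B u_h-\sum_i\varphi_iz_i\,\gamma_{\xi_i,h}+\sum_l\phi_l\,e_l\otimes e_l\,\gamma_{e_{l+1},h}\Big|(\R^n)\le Ch .
\]
Let $\phi_l^h$ be equal to $\phi_l(h\alpha)$ on $h\alpha+[0,h)^n$ for each $\alpha\in\Z^n$, and set
\[
\sigma_h:=\B u_h+\sum_l\phi_l^h\,e_l\otimes e_l\,\gamma_{e_{l+1},h}.
\]
This measure is polyhedral. For $h$ small, $\phi_l^h$ is locally independent of $x_l$ in $\Om$, and $\gamma_{e_{l+1},h}$ is invariant under translations along $e_l$. Hence $\dive\sigma_h=0$ in $\Om$. Finally, $|\sigma_h-\sum_i\varphi_iz_i\gamma_{\xi_i,h}|(\R^n)\le Ch$, so that $\sigma_h\wto\sigma$ and
\[
\limsup_{h\to0}|\sigma_h|(\Om)\le|\sigma|_{\dive}(\Om)+\e\LL^n(\Om).
\]
We conclude by a diagonal argument, \eqref{eq:DPR} and lower semicontinuity.
\end{proof}

\section{Concluding remarks and open problems}

Theorem \ref{thm:sing} and Proposition \ref{prop:converse} classify all homogeneous operators when the approximation is flat and preserves the boundary values. They do not classify the operators for which \eqref{eq:conj} holds with no further requirement, and that class is strictly larger. For instance, if $\A v=(\partial_1v_1,\partial_2v_2)$, then $\Lambda^\circ_\A=\{0\}$ and $|v|_\A=|v_1|+|v_2|$. On a square the $\A$-free measures are the pairs $(f(x_2),g(x_1))$, and \eqref{eq:conj} follows by approximating $f$ and $g$ with finite sums of Dirac masses. We do not know a criterion that separates this operator from those of Example \ref{ex:counter}. We also do not know whether Proposition \ref{prop:converse} remains true for singular measures that are not flat.

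\medskip

In Theorem \ref{thm:poly}, complex constant rank is used in an essential way only to show that \eqref{R} is necessary. It would be interesting to decide whether real constant rank suffices there. It also remains to characterize the operators for which finitely many hyperplanes are enough when the densities need not be piecewise constant. By Theorem \ref{thm:spline} this class contains all first order $\B$, and by Example \ref{ex:tracefree} it does not contain all elliptic $\B$ of order two.

\end{document}
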